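\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\Mg}{\mathcal M_G}
\newcommand{\Vc}{\mathcal V_{X,G}}
\newcommand{\Vo}{\mathcal V^{\circ}_{X,G}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\avg}{avg}

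\title[Rationality and Kodaira dimension of Spohn CI varieties]{Rationality and Kodaira dimension of\\ Spohn conditional independence varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the conditional independence (CI) equilibria of a generic game can be parametrized by rational functions. The answer is governed by the number of joint strategies of the cliques of the graphical model. For every graph, the Spohn CI variety is rational if some clique has more joint strategies than the players have strategies in total. Under a mild condition on the format, it is of general type if every clique has fewer joint strategies than the codimension of the variety. Between these bounds we find the exact threshold for all graphs with at most one large clique in each connected component, and in particular for Nash CI varieties. For these graphs the variety is either rational or not even uniruled. Examples show that the bounds are essentially sharp, and that the exact criterion can fail when two large cliques interact.
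\end{abstract}
\maketitle

\section{Introduction}

In a dependency equilibrium, a notion due to Spohn \cite{Spohn}, the players follow a joint distribution and each of them maximizes a conditional expected payoff. Portakal and Sturmfels \cite{PS} showed that for a generic game the variety of these equilibria is rational, except in format $2\times2$, where it is an elliptic curve. So although the equations are nonlinear, their solutions can be written down in terms of free parameters.

The same paper introduced \emph{conditional independence (CI) equilibria}, in which the distribution must also lie in a graphical model. Their algebraic model is the \emph{Spohn CI variety} $\Vc$ of the game $X$ and the graph $G$. Here the picture changes. For a generic $2\times2\times2$ game and a graph with one edge, $\Vc$ is a curve of genus three \cite[Section 6]{PS}. Portakal and Sendra-Arranz studied the analogous curves for all binary games \cite{PSA1}, and proved that smooth Nash CI surfaces of binary games are of general type \cite{PSA2}. Bouyer, Portakal and Sendra-Arranz \cite{BPS} then showed that, for every graph and every format $d_1\times\cdots\times d_n$, the generic Spohn CI variety is empty or has codimension
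\[
\delta:=d_1+\cdots+d_n-n
\]
in the graphical model. They parametrize the equilibria in several of their examples, and report that no direct formula is available in others. This raises the question of which graphs and formats admit a parametrization. To our knowledge, the birational type of $\Vc$ was known only for complete graphs and for the curves and surfaces just mentioned.

We show that the transition from rational to general type is controlled by the numbers $D_C:=\prod_{i\in C}d_i$, where $C$ runs over the maximal cliques of $G$. We call a format \emph{balanced} if $\delta\geq 2d_i$ for all $i$. This holds, for instance, for every format $d\times\cdots\times d$ with at least four players. Section~\ref{sec:framework} fixes the framework. In Section~\ref{sec:rational} we construct parametrizations, and in Section~\ref{sec:kodaira} we construct pluricanonical forms. Together they give a result that holds for all graphs.

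\begin{theorem}[Theorem~\ref{thm:rational}, Theorem~\ref{thm:kodaira}]\label{thm:A}
Let $G$ be a graph with at least one edge, let $D=\max_C D_C$, and let $X$ be a generic game.
\begin{enumerate}
\item If $D>\delta+n$, then $\Vc$ is an irreducible rational variety.
\item If the format is balanced and $D\leq\delta$, then $\Vc$ is nonempty and none of its irreducible components is uniruled. If $D<\delta$, they are all of general type.
\end{enumerate}
\end{theorem}

For $d\times\cdots\times d$ games with $n\geq4$, this decides rationality for all graphs, apart from those with at most one exceptional value of the clique number. The bound in (1) is sharp, and the bound in (2) is sharp up to a logarithmic term (Example~\ref{ex:sharp}).

In the range $\delta<D\leq\delta+n$ it matters how a clique is attached to the rest of the graph. We measure this by the \emph{rank} $r_C$ of the clique (Definition~\ref{def:rank}). It counts the players whose marginals can be moved independently by changing the parameters of $C$, and it satisfies $|C|\leq r_C\leq n$. Call a maximal clique \emph{large} if $D_C\geq\delta$.

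\begin{theorem}[Theorem~\ref{thm:exact}]\label{thm:B}
Let $X$ be a generic game of balanced format. Let $G$ be a graph with at least one edge and with at most one large clique in each connected component. Then
\[
\Vc\text{ is rational}\iff \Vc\text{ has a uniruled component}\iff D_C>\delta+r_C\text{ for some }C.
\]
If $D_C<\delta+r_C$ for all $C$, then every component of $\Vc$ is of general type.
\end{theorem}

Section~\ref{sec:class} applies this to the Nash CI varieties of \cite{PSA2,BPS}, for which $r_C=|C|$. It also contains a sharp transition for random graphs and a statement on equilibria with rational probabilities. The classification is not complete. We leave open the range $\delta<D\leq\delta+n$ when a component has several large cliques, and Example~\ref{ex:two} shows that the criterion of Theorem~\ref{thm:B} can fail there. For unbalanced formats we prove only Theorem~\ref{thm:A}(1).

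Our parametrization refines the payoff fibration of \cite[Theorem 8]{PS}. For a suitable set of players we fix the marginals in place of the payoffs. In the other direction, we write the equilibria as the zero locus of a section of a vector bundle, as was done for Nash equilibria in \cite{APS}. Our estimate along toric divisors is modeled on the Fine interior of a lattice polytope \cite{Reid,Batyrev}. The number $D$ also appears in \cite{JS}, as a lower bound for the codegree of the marginal polytope. Toric methods alone do not suffice, because the marginals are not generic polynomials, and their common zeros change the canonical class. We control these loci without describing them, by averaging logarithmic volume forms over coordinate systems that contain marginals.

\section{Framework and examples}\label{sec:framework}

\subsection{Graphical models and Spohn CI varieties}
Fix $n\geq2$ players with $d_i\geq2$ strategies each. For $A\subseteq[n]$ let $\cR_A=\prod_{i\in A}[d_i]$ and $D_A=|\cR_A|$, and put $\cR=\cR_{[n]}$. A game is a point $X=(X^{(1)},\dots,X^{(n)})$ of $\cG=(\CC^{\cR})^n$. A statement holds for a \emph{generic} game if it holds outside a proper Zariski closed subset of $\cG$. The Kodaira dimension of a variety is that of a smooth projective model. Recall that a variety of nonnegative Kodaira dimension is not uniruled.

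Let $G$ be a graph on $[n]$ with set of maximal cliques $\mathcal C(G)$. The points $p\in\PP(\CC^{\cR})$ of the form
\[
p_x=\prod_{C\in\mathcal C(G)}\sigma^{(C)}_{x_C},\qquad \sigma^{(C)}\in(\CC^*)^{\cR_C},
\]
make up a torus $T$. The graphical model $\Mg$ is its closure, and $T$ is the set of points of $\Mg$ with no zero coordinate. The group $\Gamma=S_{d_1}\times\cdots\times S_{d_n}$ relabels the strategies and preserves $T$. We use the linear forms
\[
p_+=\sum_{x\in\cR}p_x,\qquad m_{ia}=\sum_{x:\,x_i=a}p_x,\qquad g_{ia}=\sum_{x:\,x_i=a}X^{(i)}_xp_x,
\]
and we set $U=\{p\in T:p_+\neq0\}$.

\begin{definition}
Let $\Vo$ be the set of $p\in U$ for which there are $u_1,\dots,u_n\in\CC$ with
\begin{equation}\label{eq:spohn}
g_{ia}=u_i\,m_{ia}\qquad\text{for all } i\in[n],\ a\in[d_i].
\end{equation}
The \emph{Spohn CI variety} $\Vc$ is the closure of $\Vo$. Its points with positive real coordinates are the \emph{totally mixed CI equilibria}.
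\end{definition}

The vector $m_i=(m_{ia})_a$ does not vanish on $U$. So \eqref{eq:spohn} says that the $d_i\times2$ matrices with rows $(m_{ia},g_{ia})$ have rank one, as in \cite{BPS}. Summing over $a$ shows that $u_i=\sum_a g_{ia}/p_+$ is the expected payoff of player $i$.

\begin{lemma}\label{lem:incidence}
The variety $\cI=\{(p,X):p\in\Vo\}$ is smooth and irreducible of dimension $\dim\cG+\dim T-\delta$. Let $\cI'\subseteq\cI$ be a dense open subset. For generic $X$, the variety $\Vo$ is empty or smooth of pure dimension $\dim T-\delta$, and the fiber of $\cI'$ over $X$ is dense in it. If the format is balanced and $G$ has an edge, it is nonempty of positive dimension.
\end{lemma}

\begin{proof}
For $p\in U$ the linear map
\begin{equation}\label{eq:quotient}
\CC^{\cR}\longrightarrow \CC^{d_i}/\CC m_i,\qquad X^{(i)}\longmapsto (g_{ia})_a,
\end{equation}
is surjective. Hence $\cI$ is a subbundle of corank $\delta$ in $U\times\cG$. The claims on the fibers follow from generic smoothness and from $\dim(\cI\setminus\cI')<\dim\cI$.

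The torus of the edgeless graph has dimension $\delta$, and it is a proper subtorus of $T$ if $G$ has an edge. By \cite[Theorem 1.2]{BPS}, the generic Spohn CI variety of the edgeless graph is nonempty when $2d_i-2\leq\delta$ for all $i$. This holds in a balanced format.
\end{proof}

\subsection{The rank of a clique}\label{subsec:rank}
Fix a profile $o\in\cR$ and a maximal clique $C$. For $p\in T$ and $y\in\cR_C$, let $\sigma_y$ be the coordinate of $p$ at the profile that equals $y$ on $C$ and $o$ elsewhere. Then
\begin{equation}\label{eq:split}
p_x=t_x\,\sigma_{x_C},
\end{equation}
where the $t_x$ are characters of $T$. This gives a splitting $T\cong B\times T_C$ over $\QQ$. Here $T_C\subset\PP^{D_C-1}$ is the torus with homogeneous coordinates $\sigma_y$, and $B$ is a torus whose character lattice is generated by the $t_x$.

The marginal $p_{y+}=\sum_{x_C=y}p_x$ is $\sigma_y$ times a nonzero function on $B$. The conditional probabilities
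\[
\pi_{ia}(y)=\frac1{p_{y+}}\sum_{x:\,x_C=y,\ x_i=a}p_x
\]
lie in $\CC(B)$, and $m_{ia}=\sum_y\pi_{ia}(y)\,p_{y+}$. We regard $p_+$, $m_{ia}$ and $p_{y+}$ as linear forms in $\sigma$ over $\CC(B)$. They satisfy the same linear relations as the functions $1$, $\pi_{ia}$ and $\mathbf 1_y$ on $\cR_C$.

\begin{definition}\label{def:rank}
The \emph{rank} $r_C$ is the largest $r$ for which there are distinct players $i_1,\dots,i_r$ and strategies $a_1,\dots,a_r$ such that the functions $1,\pi_{i_1a_1},\dots,\pi_{i_ra_r}$ on $\cR_C$ are linearly independent for generic $p\in T$.
\end{definition}

For $i\in C$ the function $\pi_{ia}$ is the indicator of $\{y_i=a\}$. Therefore $|C|\leq r_C\leq\min(n,D_C-1)$.

We use Rado's theorem \cite{Rado} in the following form; see \cite[Section 11.2]{Oxley}. Given subsets $A_1,\dots,A_N$ of a finite-dimensional vector space, the largest number of linearly independent vectors that can be taken from distinct $A_j$ is
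\[
\min_{J\subseteq[N]}\Bigl(N-|J|+\dim\operatorname{span}\bigcup_{j\in J}A_j\Bigr).
\]
For $J\subseteq[n]$ let $W_J$ be the span over $\CC(B)$ of $p_+$ and all $m_{ia}$ with $i\in J$, and put $\rho(J)=\dim W_J-1$. Applying Rado's theorem modulo $p_+$ gives
\begin{equation}\label{eq:rado}
r_C=\min_{J\subseteq[n]}\bigl(n-|J|+\rho(J)\bigr).
\end{equation}

\subsection{Examples}

\begin{example}\label{ex:cluster}
Suppose that $C$ is a connected component of $G$. Then $\pi_{ia}$ is constant on $\cR_C$ for $i\notin C$, so $r_C=|C|$. This applies to every maximal clique of a \emph{cluster graph}, that is, a disjoint union of cliques.
\end{example}

\begin{example}\label{ex:fullrank}
Consider a binary game in which each player $j\notin C$ has neighborhood $S_j\subsetneq C$. Assume that the $S_j$ are distinct and have at least two elements. Then $\pi_{j1}$ is a general function of $y_{S_j}$, and these functions can be chosen independently for different $j$. The products $\prod_{i\in S}\mathbf 1_{\{y_i=1\}}$ for $S\subseteq C$ are linearly independent. Hence $r_C=n$.
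\end{example}

\section{Rationality of generic Spohn CI varieties}\label{sec:rational}

The conditions of player $i$ become linear in $\sigma$ if we fix the payoff $u_i$. They also become linear if we fix the marginal distribution of that player. The second option is cheaper when many marginals depend on few parameters.

\begin{proposition}\label{prop:fibration}
Let $C$ be a maximal clique, let $J\subseteq[n]$, and put $q=D_C-1-\rho(J)$. Assume that
\begin{equation}\label{eq:q}
q\geq\delta+n-|J|,\qquad q\geq\sum_{i\in C}d_i,\qquad q\geq2d_i-1\quad\text{for all }i\in C.
\end{equation}
Then for generic $X$ the variety $\Vc$ is nonempty, irreducible, and rational over the field generated by the payoffs.
\end{proposition}

\begin{proof}
Choose $\lambda_1,\dots,\lambda_\rho$, with $\rho=\rho(J)$, among the $m_{ia}$ with $i\in J$, so that together with $p_+$ they form a basis of $W_J$. Let $B'\subseteq B$ be a dense open set on which they specialize to a basis, and let $\cI'$ be the part of $\cI$ over $B'$. Define
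\[
\Phi\colon\cI'\longrightarrow\cG\times B'\times\CC^{\rho}\times\CC^{n-|J|},\qquad
(p,X)\longmapsto\bigl(X,\ t,\ (\lambda_k/p_+)_k,\ (u_i)_{i\notin J}\bigr).
\]
On the fiber over $(X,t,c,u)$ we have $\lambda_k=c_kp_+$. It follows that $m_{ia}=\mu_{ia}p_+$ for $i\in J$, where the constants $\mu_{ia}$ are determined by $(t,c)$. So the fiber is an open subset of the linear subspace of $\PP^{D_C-1}$ given by
\begin{equation}\label{eq:fiber}
\lambda_k=c_kp_+,\qquad g_{ia}=\mu_{ia}\sum_bg_{ib}\quad(i\in J),\qquad g_{ia}=u_im_{ia}\quad(i\notin J).
\end{equation}

Suppose that $\Phi$ is dominant. Over a dense open subset of the target, the fibers are nonempty and \eqref{eq:fiber} has constant rank. The preimage of this subset is open in a projectivized vector bundle, and the whole construction is defined over $\QQ$. The proposition then follows by fixing a generic $X$ and applying Lemma~\ref{lem:incidence}.

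To prove dominance, it suffices to find a nonempty fiber whose dimension is the difference of the dimensions of source and target. This difference is $q-(\delta+n-|J|)$.

Fix a generic $p\in T$, and rescale the coordinates $\sigma_y$ so that $p$ is the point $(1,\dots,1)$. Let $\Psi$ be the space of linear forms in $\sigma$ whose coefficients sum to zero. For $i\notin C$ put $\Psi_{ia}=\Psi$. For $i\in C$ let $\Psi_{ia}\subseteq\Psi$ consist of the forms supported on $\{y_i=a\}$. By choosing $X$, we can make the $g_{ia}$ arbitrary elements of the $\Psi_{ia}$, independently of one another. Then $p\in\Vo$, with all payoffs $u_i$ equal to zero.

For $i\in J$ we take $g_{id_i}=0$. Let $\mathcal A$ be the set of the remaining pairs $(i,a)$, so that $|\mathcal A|=\delta+n-|J|$. Since $\mu_{id_i}\neq0$, the system \eqref{eq:fiber} reduces to $\lambda_k=c_kp_+$ and $g_{ia}=0$ for $(i,a)\in\mathcal A$. So it is enough to choose these $g_{ia}$ linearly independent modulo $W_J$.

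For a set $A$ of pairs, let $\rk(A)$ be the dimension of the image of $\sum_{(i,a)\in A}\Psi_{ia}$ modulo $W_J$. By Rado's theorem we must show that $\rk(A)\geq|A|$ for all $A\subseteq\mathcal A$. The space of all linear forms modulo $W_J$ has dimension $q$, and $\Psi$ surjects onto it because $p_+\notin\Psi$. So if $A$ involves a player outside $C$, then $\rk(A)=q\geq|\mathcal A|$.

Now let $A$ be any set of pairs involving only players of $C$. Assume first that $A$ consists of all pairs of a nonempty set $I\subseteq C$ of players.
\begin{itemize}
\item If $I=\{i\}$, then $\sum_a\Psi_{ia}$ has codimension $d_i-1$ in $\Psi$. So $\rk(A)\geq q-d_i+1\geq d_i=|A|$.
\item If $I$ contains two players $i\neq j$, then for any $y,y'\in\cR_C$ there is $y''$ with $y''_i=y_i$ and $y''_j=y'_j$. Hence the $\Psi_{ia}$ span $\Psi$, and $\rk(A)=q\geq|A|$.
\end{itemize}

The general case follows by symmetrization. The function $\rk$ is submodular, and it is $\Gamma$-invariant because $p$ is generic. By \cite{Lovasz}, the extension $w\mapsto\int_0^1\rk(\{w>s\})\,ds$ of a submodular function to the unit cube is convex. Let $w$ be the average of the indicator vectors of the sets $\gamma A$ for $\gamma\in\Gamma$. Each nonempty level set $\{w>s\}$ is of the kind just treated. Therefore
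\[
\rk(A)=\avg_{\gamma\in\Gamma}\rk(\gamma A)\geq\int_0^1\rk(\{w>s\})\,ds\geq\int_0^1|\{w>s\}|\,ds=|A|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rational}
Let $G$ be any graph and $C$ a maximal clique. Assume one of the following:
\begin{enumerate}
\item $D_C>\delta+n$;
\item the format is balanced and $D_C>\delta+r_C$.
\end{enumerate}
Then for generic $X$ the variety $\Vc$ is nonempty, irreducible, and rational over the field generated by the payoffs.
\end{theorem}

\begin{proof}
In both cases $D_C$ exceeds every $d_i$, so $|C|\geq2$. We verify \eqref{eq:q}. In case (1) take $J=\emptyset$. Then $q=D_C-1\geq\delta+n=\sum_{i=1}^nd_i$, and $D_C\geq2d_i$ for $i\in C$.

In case (2) we may assume $r_C\leq n-1$, by case (1). Take $J$ attaining the minimum in \eqref{eq:rado}. Then
\[
q\geq\delta+r_C-\rho(J)=\delta+n-|J|\geq\delta\geq2d_i\qquad\text{for all }i.
\]
It remains to show $q\geq\sum_{i\in C}d_i$. This follows from $q\geq\delta$ if $|C|=2$ or if $n\geq2|C|$. Otherwise we use $\rho(J)\leq r_C\leq n-1$ to get $q\geq D_C-n\geq D_C-2|C|+1$. The quantity $D_C-\sum_{i\in C}d_i$ increases in each $d_i$. It is at least $2|C|-1$ for binary cliques with $|C|\geq4$ and for $2\times2\times3$. So the only case left is a clique of three binary players.

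In that case $8>\delta+r_C$, $\delta\geq4$ and $r_C\geq3$. Hence $r_C=3$, and there is exactly one further player $j$, who is binary. By Example~\ref{ex:fullrank}, $j$ has at most one neighbor. Let $J$ consist of $j$ and its neighbor, if there is one. Then $\rho(J)=|J|-1\leq1$. This $J$ attains the minimum in \eqref{eq:rado} and gives $q\geq6$, as required.
\end{proof}

\section{Kodaira dimension of generic Spohn CI varieties}\label{sec:kodaira}

Throughout this section the format is balanced and $G$ has an edge. In particular $n\geq3$.

\subsection{Adjunction on a resolution of the model}
The surjections \eqref{eq:quotient} define morphisms from $U$ to Grassmannians. By resolution of singularities, there is a smooth projective variety $M$ containing $U$ as a dense open subset, such that these morphisms and the inclusion $U\subset\PP(\CC^\cR)$ extend to $M$. Let $E_i$ be the pullback of the $i$th universal quotient bundle, and let $H$ be the pullback of the hyperplane class. Put $E=\bigoplus_iE_i$ and $L=\det E$.

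\begin{lemma}\label{lem:adjunction}
Let $\varepsilon\geq0$ be rational. Suppose that $K_M+L-\varepsilon H$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor $\Delta$. Then for generic $X$ every component of $\Vc$ has nonnegative Kodaira dimension, and it is of general type if $\varepsilon>0$.
\end{lemma}

\begin{proof}
The bundle $E$ has rank $\delta$ and is generated by the space of sections $\cG$. So the zero scheme $Z$ of a generic $X\in\cG$ is smooth of codimension $\delta$, and it has no component inside $(M\setminus U)\cup\operatorname{Supp}\Delta$. We have $Z\cap U=\Vo$. By adjunction, $K_Z=(K_M+L)|_Z\sim_\QQ\Delta|_Z+\varepsilon H|_Z$. The first summand is effective. The class $H$ is big on each component of $Z$, because it embeds $U$.
\end{proof}

We now express $L$ in terms of $H$. Let $F\subset M$ be a prime divisor with valuation $v$. Represent the homogeneous coordinates $p_x$ by rational functions with $\min_xv(p_x)=0$, and put
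\[
f(x)=v(p_x),\qquad f_{ia}=\min_{x:\,x_i=a}f(x).
\]
For a linear form $h$ that does not vanish on $T$, the number $v(h)$ is the coefficient of $F$ in the member of $|H|$ cut out by $h$.

The function $f$ is a sum of real functions of the $x_C$, for $C\in\mathcal C(G)$. Indeed, an integer vector orthogonal to all such functions gives a multiplicative relation among the $p_x$ on $T$, so it is orthogonal to $f$.

The map \eqref{eq:quotient} sends the basis vector indexed by $x$ to the class of $p_x$ times the $x_i$th unit vector. So its nonzero Pl\"ucker coordinates are, up to sign, the forms
\[
m_{ia}\prod_{b\neq a}p_{x^b},\qquad a\in[d_i],\quad x^b\in\cR\text{ with }x^b_i=b.
\]
They span a subsystem of $|d_iH|$ whose moving part is $\det E_i$. Therefore
\begin{equation}\label{eq:L}
L\sim(\delta+n)H-\sum_F\sum_{i=1}^n\ell_i(F)\,F,\qquad\text{where}\quad
\ell_i(F)=\min_{a\in[d_i]}\Bigl(v(m_{ia})+\sum_{b\neq a}f_{ib}\Bigr).
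\end{equation}

\subsection{Functions on strategy profiles}
Let $f\colon\cR\to\ZZ_{\geq0}$ be any function with minimum $0$, and define $f_{ia}$ as above. Write $\bar f$ for the mean of $f$, and $\bar f_i$ for the mean of $f_{i1},\dots,f_{id_i}$. Put
\[
\tau(f)=\sum_{i=1}^n(d_i-1)(\bar f-\bar f_i).
\]
Each summand is a nonnegative integer multiple of $1/|\cR|$. Part (3) of the next lemma is the usual argument for the minimum distance of Reed--Muller codes.

\begin{lemma}\label{lem:tau}
\begin{enumerate}
\item We have $\tau(f)\geq\bar f/|\cR|$.
\item If some $f_{ia}$ is positive, then $\tau(f)>1$.
\item Let $\mathcal S\subseteq\mathcal C(G)$. Suppose that $f$ is a sum of functions of the $x_C$ with $C\in\mathcal C(G)$, but is not the sum of a constant and functions of the $x_C$ with $C\in\mathcal S$. Then $\bar f\geq1/D_C$ for some $C\in\mathcal C(G)\setminus\mathcal S$.
\end{enumerate}
\end{lemma}

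\begin{proof}
We have $\tau(f)=\sum_{s\geq1}\tau(\mathbf 1_{\{f\geq s\}})$. If $\tau(\mathbf 1_S)=0$, then for every $i$ the function $\mathbf 1_S$ depends on $x_i$ only, so it is constant. Hence $\tau(f)\geq\max f/|\cR|$, which proves (1).

For (2), let $\beta_i\in\{1/d_i,2/d_i,\dots,1\}$ be the fraction of strategies $a$ with $f_{ia}=0$. The zero set of $f$ lies in a box of density $\beta_1\cdots\beta_n$. Thus
\[
\tau(f)\geq\tau(\mathbf 1_{\{f\geq1\}})\geq P(\beta):=\sum_i(d_i-1)(\beta_i-\beta_1\cdots\beta_n).
\]
We show $P(\beta)>1$ by induction on the number of $i$ with $\beta_i<1$. If there is exactly one such $i$, then
\[
P(\beta)=(1-\beta_i)(\delta-d_i+1)\geq(d_i+1)/d_i>1.
\]
If there are several, let $j$ be one of them. The function $P$ is affine in $\beta_j$. Its value at $\beta_j=1$ exceeds $1$ by induction. Its value at $\beta_j=0$ is $\sum_{i\neq j}(d_i-1)\beta_i\geq(n-1)/2\geq1$. Since $\beta_j>0$, the claim follows.

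For (3), write $f=\sum_{A\subseteq[n]}f^A$, where $f^A$ depends only on $x_A$ and has mean zero in each variable of $A$. This decomposition is unique, and a function of $x_C$ has components only for $A\subseteq C$. So there is a nonempty $A$ with $f^A\neq0$ that lies in no member of $\mathcal S$. Choose it maximal under inclusion. It lies in some $C\in\mathcal C(G)\setminus\mathcal S$.

Now fix the variables outside $A$ arbitrarily. By maximality, the restriction of $f$ to this copy of $\cR_A$ has top component $f^A$, so it is not identically zero. Every copy therefore contains a point with $f\geq1$, and $\bar f\geq1/D_A\geq1/D_C$.
\end{proof}

\subsection{Frames and logarithmic forms}\label{subsec:frames}
The following fact is standard. We include its short proof.

\begin{lemma}\label{lem:log}
Let $z_1,\dots,z_N$ generate $\CC(M)$, where $N=\dim M$, and let $\theta=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_N}{z_N}$. Then $\ord_F\theta\geq-1$ for every prime divisor $F$. If equality holds, then
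\[
v\Bigl(\sum_\alpha c_\alpha z^\alpha\Bigr)=\min_{c_\alpha\neq0}v(z^\alpha)
\]
for every nonzero Laurent polynomial.
\end{lemma}

\begin{proof}
A monomial change of variables in $\mathrm{GL}_N(\ZZ)$ preserves $\pm\theta$. So we may assume $v(z_1)=e\geq0$ and $v(z_j)=0$ for $j\geq2$. Then $\theta$ has at most a simple pole along $F$. Its residue is $e$ times the restriction of $\frac{dz_2}{z_2}\wedge\cdots\wedge\frac{dz_N}{z_N}$ to $F$. If the residue is nonzero, then $e>0$ and $z_2,\dots,z_N$ are algebraically independent on $F$. In that case every nonzero Laurent polynomial in $z_2,\dots,z_N$ has valuation $0$, and the formula follows by expanding in powers of $z_1$.
\end{proof}

Let $G_1,\dots,G_k$ be the connected components of $G$. For each $l$, let $C_l$ be either a maximal clique of $G_l$ or the empty set. Write $D_l=D_{C_l}$ and $r_l=r_{C_l}$, with $D_\emptyset=1$ and $r_\emptyset=0$.

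A point $p\in T$ is a tensor product of points $p^{(l)}$ of the tori of the $G_l$. We split each factor along $C_l$ as in \eqref{eq:split}. This gives $T\cong B\times\prod_lT_{C_l}$, with homogeneous coordinates $\sigma^{(l)}_y$ on $T_{C_l}$. Let $Z_l$ be the sum of the coordinates of $p^{(l)}$, and let $\tilde m_{ia}$, for $i\in G_l$, be its marginals. These are linear forms in $\sigma^{(l)}$ with coefficients in $\CC[B]$, and
\[
p_+=\prod_lZ_l,\qquad m_{ia}=\tilde m_{ia}\prod_{l'\neq l}Z_{l'}\quad\text{for }i\in G_l.
\]

\begin{definition}
A \emph{frame} $\phi$ consists of a profile $(a_1,\dots,a_n)\in\cR$ and, for each $l$, a set $I_l$ of $r_l$ players of $G_l$ and a set $Y_l\subseteq\cR_{C_l}$ of size $D_l-r_l$, subject to two conditions over $\CC(B)$:
\begin{enumerate}
\item the $\tilde m_{ia_i}$ with $i\in I_l$ and the $\sigma^{(l)}_y$ with $y\in Y_l$ form a basis of the linear forms in $\sigma^{(l)}$;
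\item $Z_l$ is not in the span of the $\tilde m_{ia_i}$ with $i\in I_l$.
\end{enumerate}
\end{definition}

Frames exist by Definition~\ref{def:rank}, since players outside $G_l$ do not contribute to $r_l$. Both conditions can be phrased in terms of the functions $1$, $\pi_{ia}$ and $\mathbf 1_y$ at a generic point of $T$. So $\Gamma$ acts on the finite set of frames. Consequently, for a uniformly random frame,
\begin{equation}\label{eq:uniform}
\text{each $a_i$ is uniform on $[d_i]$, and each $y\in\cR_{C_l}$ lies in $Y_l$ with probability $(D_l-r_l)/D_l$.}
\end{equation}

A frame gives $\dim M$ generators of $\CC(M)$, which we call its \emph{coordinates}. They consist of a basis of the characters of $B$ and, for each $l$, the ratios of the other basis forms in (1) to one fixed $\sigma^{(l)}_y$ with $y\in Y_l$. Let $\theta_\phi$ be the corresponding form from Lemma~\ref{lem:log}.

\subsection{Computation of the Kodaira dimension}

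\begin{theorem}\label{thm:kodaira}
Let the format be balanced and let $G$ have an edge. Let $\mathcal S\subseteq\mathcal C(G)$ contain at most one clique from each connected component. Assume that
\[
D_C\leq\delta+r_C\quad\text{for }C\in\mathcal S,\qquad D_C\leq\delta\quad\text{for }C\in\mathcal C(G)\setminus\mathcal S.
\]
Then for generic $X$ the variety $\Vc$ is nonempty, and all its components have nonnegative Kodaira dimension. If all the inequalities are strict, the components are of general type.
\end{theorem}

\begin{proof}
Nonemptiness is part of Lemma~\ref{lem:incidence}. Let $C_l$ be the member of $\mathcal S$ in $G_l$, or the empty set if there is none. Put $\varepsilon=1/(|\cR|(|\cR|+1))$ if all the inequalities are strict, and $\varepsilon=0$ otherwise. In both cases
\begin{equation}\label{eq:room}
\delta-\varepsilon\geq D_l-r_l\qquad\text{for all }l.
\end{equation}
Define $\Delta=\sum_Fc(F)\,F$ by
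\[
c(F)=\avg_\phi\Bigl(\ord_F\theta_\phi+\sum_{i=1}^nv(m_{ia_i})\Bigr)+(\delta-\varepsilon)\bar f-\sum_{i=1}^n\ell_i(F),
\]
where the average is over all frames. The average defines a divisor in the class $K_M+nH$, and the middle term defines one in the class $(\delta-\varepsilon)H$. By \eqref{eq:L}, $\Delta\sim_\QQ K_M+L-\varepsilon H$. By Lemma~\ref{lem:adjunction}, it suffices to prove $c(F)\geq0$ for every $F$.

Fix $F$, and scale each $p^{(l)}$ so that its coordinates have minimal valuation $0$. Put
\[
A_\phi=\ord_F\theta_\phi+1,\qquad e_{ia}=v(m_{ia})+\sum_{b\neq a}f_{ib}-\ell_i(F).
\]
These are nonnegative integers. By \eqref{eq:uniform}, the average of $\sum_{b\neq a_i}f_{ib}$ is $(d_i-1)\bar f_i$. Hence
\begin{equation}\label{eq:c}
c(F)+1=\avg_\phi\Bigl(A_\phi+\sum_{i}e_{ia_i}\Bigr)+\tau(f)-\varepsilon\bar f.
\end{equation}
We distinguish two cases.

\smallskip
\emph{Case 1: some $f_{ia}$ is positive, or $f$ is not a sum of functions of $x_{C_1},\dots,x_{C_k}$.} If some $f_{ia}$ is positive, then $\tau(f)>1$ by Lemma~\ref{lem:tau}(2). Otherwise $\tau(f)=\delta\bar f\geq\delta/D_C$ for some $C\notin\mathcal S$, by Lemma~\ref{lem:tau}(3). So $\tau(f)\geq1$, which is enough when $\varepsilon=0$.

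When $\varepsilon>0$ we get $\tau(f)>1$, and hence $\tau(f)\geq1+1/|\cR|$. By Lemma~\ref{lem:tau}(1),
\[
\tau(f)-\varepsilon\bar f\geq(1-\varepsilon|\cR|)\,\tau(f)=\frac{|\cR|}{|\cR|+1}\,\tau(f)\geq1.
\]

\emph{Case 2: all $f_{ia}$ vanish, and $f$ is a sum of functions of $x_{C_1},\dots,x_{C_k}$.} Then all characters of $B$ have valuation $0$. Moreover $f(x)=\sum_lv(\sigma^{(l)}_{x_{C_l}})$, with all terms nonnegative. Since $\tau(f)=\delta\bar f$, it follows from \eqref{eq:uniform} and \eqref{eq:room} that
\[
\tau(f)-\varepsilon\bar f\ \geq\ \sum_l\frac{D_l-r_l}{D_l}\sum_{y\in\cR_{C_l}}v(\sigma^{(l)}_y)\ =\ \avg_\phi\sum_l\sum_{y\in Y_l}v(\sigma^{(l)}_y).
\]
By \eqref{eq:c}, it is enough to show that for every frame
\[
A_\phi+\sum_ie_{ia_i}+\sum_l\sum_{y\in Y_l}v(\sigma^{(l)}_y)\ \geq\ 1.
\]
All terms are nonnegative integers, so suppose that they all vanish. As $A_\phi=0$, the formula of Lemma~\ref{lem:log} applies to the coordinates of $\phi$. In particular $v$ is trivial on $\CC(B)$.

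Expand $Z_l$ in the basis given by the frame. By condition (2), some $\sigma^{(l)}_y$ with $y\in Y_l$ has a nonzero coefficient. This term has valuation $0$, and the other terms have nonnegative valuation. So $v(Z_l)=0$ for all $l$, by Lemma~\ref{lem:log}.

It follows that $v(p_+)=0$. Since $p_+=\sum_am_{ia}$, each player has a marginal of valuation $0$, so $\ell_i(F)=0$. Therefore
\[
v(\tilde m_{ia_i})=v(m_{ia_i})=e_{ia_i}=0\qquad\text{for all }i.
\]
Now every coordinate of $\phi$ has valuation $0$. By Lemma~\ref{lem:log}, $v$ is trivial on $\CC(M)$. This is impossible for the valuation of a divisor.
\end{proof}

The case $\mathcal S=\emptyset$ is Theorem~\ref{thm:A}(2).

\section{Classification and consequences}\label{sec:class}

\begin{theorem}\label{thm:exact}
Let the format be balanced. Let $G$ be a graph with at least one edge, such that each connected component has at most one maximal clique with $D_C\geq\delta$. For a generic game $X$ the following are equivalent:
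\begin{enumerate}
\item $\Vc$ is irreducible and rational;
\item some component of $\Vc$ is uniruled;
\item $D_C>\delta+r_C$ for some maximal clique $C$.
\end{enumerate}
If $D_C<\delta+r_C$ for all maximal cliques, then every component of $\Vc$ is of general type.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:rational} shows that (3) implies (1). Since $\dim\Vc>0$, (1) implies (2). If (3) fails, we apply Theorem~\ref{thm:kodaira} with $\mathcal S$ the set of large cliques. This shows that (2) fails, and it also gives the last statement.
\end{proof}

For a cluster graph, $\Vc$ is called the \emph{Nash CI variety}. By Example~\ref{ex:cluster}, the criterion is then purely numerical.

\begin{corollary}\label{cor:nash}
Let $G$ be a cluster graph with at least one edge, and let $X$ be a generic game of balanced format. The Nash CI variety is rational if and only if some connected component $C$ of $G$ satisfies
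\[
\prod_{i\in C}d_i\ >\ \sum_{i\in C}d_i+\sum_{i\notin C}(d_i-1).
\]
Otherwise it is not uniruled. It is of general type if the reverse strict inequality holds for every $C$.
\end{corollary}

\begin{corollary}\label{cor:uniform}
Let $X$ be a generic $d\times\cdots\times d$ game with $n\geq4$ players.
\begin{enumerate}
\item Let $G$ have clique number $\omega\geq2$. Then $\Vc$ is rational if $n<d^{\omega-1}$, and its components are of general type if $n>d^\omega/(d-1)$.
\item Fix $d$ and $0<\eta<1$, and let $G$ be the Erd\H{o}s--R\'enyi random graph with edge probability $\eta$. With probability tending to $1$ as $n\to\infty$, the variety $\Vc$ is rational if $\eta>1/d^2$, and its components are of general type if $\eta\leq1/d^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem~\ref{thm:A}. For (2), put $b=1/\eta$. By \cite{BE}, with probability tending to $1$ we have $\omega=2\log_bn-2\log_b\log_bn+O(1)$. So $d^\omega$ has order $(n/\log n)^{2\log_bd}$, and (1) applies.
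\end{proof}

The birational type has a direct meaning for the equilibria themselves. In a balanced format, totally mixed Nash equilibria exist for a nonempty open set of real games \cite{MM}. These are CI equilibria for every graph, so the next statement is not vacuous.

\begin{corollary}
Let $X$ be a generic game with rational payoffs. Under the hypotheses of Theorem~\ref{thm:rational}, the equilibria with rational probabilities are dense in the manifold of totally mixed CI equilibria. Under the strict hypotheses of Theorem~\ref{thm:kodaira}, they are nowhere dense, provided that the Bombieri--Lang conjecture holds.
\end{corollary}

\begin{proof}
The equilibria form an open subset of the real locus of the smooth variety $\Vo$. So a subvariety of smaller dimension meets them in a nowhere dense set. In the first case, a dense Zariski open subset of $\Vo$ is isomorphic over $\QQ$ to an open subset of affine space. In the second case we apply the conjecture \cite{Lang}, which says that the points of a positive-dimensional variety of general type over a number field are not Zariski dense.
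\end{proof}

We end with two examples that show the limits of our theorems.

\begin{example}[Sharpness of the bounds]\label{ex:sharp}
Consider binary games, so that $\delta=n$, and a clique $C$ of size $\omega\geq6$.

First let $n=2^{\omega-1}$. Join the other $n-\omega$ players to distinct subsets $S_j\subset C$ with $2\leq|S_j|\leq\omega-3$. There are enough such subsets, because $2^{\omega-1}\geq2+\omega+\binom\omega2$. Then $C$ is the only large clique, and $r_C=n$ by Example~\ref{ex:fullrank}. Here $D=\delta+n$, and no component of $\Vc$ is uniruled by Theorem~\ref{thm:exact}. So the bound in Theorem~\ref{thm:A}(1) cannot be lowered.

Next let $n=2^\omega-\omega-1$, and leave the other players isolated. By Corollary~\ref{cor:nash}, $\Vc$ is rational, although $D=\delta+\log_2D+1$.
\end{example}

\begin{example}[Two large cliques]\label{ex:two}
Let players $1,2,3$ have six strategies, let players $4,5$ have three, and let players $6,\dots,59$ be binary. Then $\delta=73$. Let the maximal cliques of $G$ be
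\[
C=\{1,2,4\},\qquad C'=\{2,3,5\},\qquad\text{and the edges }\{1,j\},\ \{3,j\}\text{ for }j\geq6.
\]
We write
\[
p_x=\sigma(x_1,x_2,x_4)\,\sigma'(x_2,x_3,x_5)\,w(x_1,x_3,x_6,\dots,x_{59}),
\]
and we consider the $6\times6$ matrices $A=\sum_{x_4}\sigma$ and $A'=\sum_{x_5}\sigma'$.

For $j\geq6$, the probability of $x_j=1$ given $(x_1,x_3)$ is $1/(1+\xi_j(x_1)\zeta_j(x_3))$, with free parameters $\xi_j$ and $\zeta_j$. Functions of this form span all functions of $(x_1,x_3)$. So generically $35$ of them, together with $1$, form a basis. If $A'$ is invertible, they stay independent when we condition on $(x_1,x_2)$ in place of $(x_1,x_3)$. Adding player $4$ gives $r_C\geq36$, and likewise $r_{C'}\geq36$. Since $D_C=D_{C'}=108<73+36$, every maximal clique satisfies the strict inequality of Theorem~\ref{thm:exact}. Nevertheless, we claim that every component of $\Vc$ is uniruled.

Fix $p\in\Vo$ with $A$ and $A'$ invertible. Such points are dense by Lemma~\ref{lem:incidence}. Let $\mathcal K\subset\CC^{108}\times\CC^{108}$ be the closure of the set of pairs $(\nu,\nu')$ with
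\[
\sum_{x_4}\nu=A\bigl(\alpha\Pi+\beta(1-\Pi)\bigr),\qquad\sum_{x_5}\nu'=\bigl(\beta\Pi+\alpha(1-\Pi)\bigr)A',
\]
where $\alpha,\beta\in\CC$ and $\Pi$ is an idempotent matrix of rank $3$. It is irreducible of dimension $2+18+2\cdot72=164$, and it contains the origin.

Along the curve $s\mapsto(\sigma+s\nu)(\sigma'+s\nu')w$, the matrix $AA'$ changes only by a scalar factor. So the marginal distributions of the players $j\geq6$ are constant. We also require the payoffs of players $1,\dots,5$ to be constant. As in \eqref{eq:fiber}, the curve then lies in $\Vc$ as soon as it satisfies $\delta+5=78$ linear equations, all of which hold at $s=0$.

The coefficients of $s$ and $s^2$ give $156$ equations on $\mathcal K$, all vanishing at the origin. Their solution set therefore has dimension at least $8$. If the curve is constant, then the entries of $\nu/\sigma$ and $\nu'/\sigma'$ take at most two values altogether, and such pairs form a set of dimension $2$. Hence a nonconstant rational curve in $\Vc$ passes through $p$, which proves the claim.
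\end{example}

\end{document}
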